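\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbL}{\mathbb L}
\newcommand{\gB}{\mathfrak B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\rest}{{\restriction}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tge}{\trianglerighteq}
\newcommand{\cat}{{}^\frown}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Th}{\operatorname{Th}}

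\begin{document}

\title{Continuous maps are locally definable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03C80, 03H05; Secondary: 03C55, 03C64, 12J15}
\keywords{Real closed fields, cuts, nonstandard universes, compact logics,
black box, Halpern--L\"auchli theorem}

\begin{abstract}
We prove in ZFC that every nonstandard universe has an elementary extension in
which each continuous map from an internal space to an internal regular space is
internal on a dense family of open sets. Three consequences follow. Every ordered
field extends to a real closed field which is determined by its order type, and
even by its topology. Isomorphisms of dense linear orders, and of unstable
structures in general, can be made locally definable without diamonds or forcing.
First order logic remains fully compact when a local quantifier over continuous
maps is added.
\end{abstract}

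\maketitle

\section{Introduction}

Erd\H{o}s, Gillman and Henriksen \cite{EGH} asked whether an uncountable real
closed field is determined by its order type. In general it is not \cite{Ro}. It
is when the order is saturated, but that requires a cardinal
$\kappa=\kappa^{<\kappa}$. Shelah \cite{Sh757} showed in ZFC that by choosing
which cuts to fill one obtains orders with strong algebraic consequences. His
symmetrically complete ordered fields are necessarily real closed, and are even
power series fields \cite{KKS}. We show that a choice of cuts can make the order
determine the whole field. The reason is a theorem that has nothing to do with
fields.

Fix any limit ordinal $\beta>\omega+\omega$. A \emph{universe} is a model $M$ of
$\Th(V_\beta,\in)$. We identify an element of $M$ with the set of its members, and
call such a set \emph{internal}. It is \emph{hyperfinite} if it is finite in the
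sense of $M$. An \emph{internal space} is a topological space in the sense of $M$.
By an open subset of it we always mean an internal one. These sets are a basis for
a topology, and continuity of an arbitrary map refers to that topology. Regular
spaces are assumed to be Hausdorff.

\begin{theorem}\label{main}
Let $M_0$ be a universe and let $\mu=\mu^{\aleph_0}\ge|M_0|$. Then $M_0$ has an
elementary extension $M$ of cardinality $\mu^{++}$ with the following properties.

\noindent
1) A subset of $M$ is contained in a hyperfinite set iff its cardinality is at
most $\mu^+$.

\noindent
2) A subset of an internal set is internal, provided that its intersection with
every hyperfinite set is internal.

\noindent
3) Let $X$ be an internal space, $Y$ an internal regular space, and $f:X\to Y$ any
continuous map. Then every nonempty open subset of $X$ has a nonempty open subset
on which $f$ is internal.
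\end{theorem}

The point is part (3). It cannot be made global, since the characteristic function
of the infinitesimals is continuous and is not internal. For homomorphisms of
fields, however, the local conclusion spreads.

\begin{theorem}\label{fields}
Let $M$ be as in Theorem \ref{main}.

\noindent
1) Every continuous embedding between internal nondiscrete Hausdorff topological
fields is internal. In particular so is every isomorphism between internal ordered
fields, or between internal nontrivially valued fields.

\noindent
2) The field $\bbR^M$ is Scott complete, and every topological field homeomorphic
to $\bbR^M$ is isomorphic to it.

\noindent
3) Hence every ordered field embeds in a real closed field $K$ such that any
ordered field with the order type of $K$ is isomorphic to $K$.
\end{theorem}

The theorem also applies where no algebraic structure is present.

\begin{theorem}\label{unstable}
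Let $M$ be as in Theorem \ref{main}.

\noindent
1) Every isomorphism between internal dense linear orders is internal on some
subinterval of each open interval.

\noindent
2) Let $F:A\to B$ be an isomorphism between internal structures of finite
vocabulary, and let $\varphi(\bar x,\bar y)$ be a first order formula. Suppose that
$\langle(\bar a_q,\bar b_q):q\in\bbQ^M\rangle$ is an internal sequence with
$A\models\varphi(\bar a_q,\bar b_r)$ iff $q<r$. Then there are an open interval
$I\subseteq\bbQ^M$ and an internal function $g$ with $g(F(\bar b_r))=r$ for all
$r\in I$.
\end{theorem}

Every $\aleph_1$-saturated model of an unstable theory contains such a sequence
indexed by $\bbQ$, so part (2) concerns all unstable theories.

\begin{theorem}\label{compact}
The logic $\bbL(Q)$ of Definition \ref{logic}, which quantifies locally over
continuous maps between definable spaces, is fully compact. It can express that two
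definable dense linear orders have isomorphic intervals, and it can quantify over
the isomorphisms between definable ordered fields or nontrivially valued fields.
\end{theorem}

These results belong to Shelah's programme of building models whose second order
objects are definable \cite{Sh107}. In ZFC, Mekler and Shelah \cite{MS} obtained
definability and compactness for isomorphisms of ordered fields, so that case of
\ref{fields}(1) and of \ref{compact} is theirs. Shelah \cite{Sh482} did the same
for complete embeddings of Boolean algebras. In both cases the map is a homomorphism
of a rich algebraic structure. The general problem, including local definability for
dense linear orders, is taken up in \cite{Sh800}, which works with forcing rather
than in ZFC. Compare \cite{Sh924}, where $\diamondsuit_{\aleph_1}$ is used to limit
the order automorphisms of a model of arithmetic. I know of no earlier ZFC proof of
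\ref{main}(3), of \ref{fields}(3) or of \ref{unstable}.

Parts (1) and (2) of Theorem \ref{main} are of a familiar kind; see \cite{KoSc} on
rather classless models. Scott complete nonstandard reals were constructed by Keisler
and Schmerl \cite{KS}, and consistently they can be an ultrapower on $\omega$
\cite{Sh405}.

The idea of filling a cut while leaving its image unfilled goes back at least to
Dushnik and Miller \cite{DM}. To carry it out here we proceed as follows:
\begin{enumerate}
\item[$(a)$] we build a chain of length $\mu^{++}$ along which hyperfinite sets
never grow, and at most steps we cover the current model by a hyperfinite set,
using a definable type;
\item[$(b)$] at certain steps of cofinality $\aleph_0$ we add lower bounds to many
descending sequences, and we use the Halpern--L\"auchli theorem to keep these bounds
independent;
\item[$(c)$] we show that a nowhere internal $f$ can escape any hyperfinite list of
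predictions in one move;
\item[$(d)$] club guessing provides room for such moves, and a black box ensures
that one of the sequences in $(b)$ makes them;
\item[$(e)$] we show that the other sequences cannot be used to produce the value of
$f$ at the resulting point.
\end{enumerate}
The two combinatorial principles in $(d)$ are due to Shelah. We prove the forms that
we need.

\section{Universes}

\begin{notation}
Let $\mathcal U$ be an ultrafilter on the finite subsets of $V_\beta$ which contains
$\{E:a\in E\}$ for each $a\in V_\beta$. In $\omega$ steps, expand $(V_\beta,\in)$ to a
structure $\gB$ in a countable vocabulary such that:
\begin{enumerate}
\item[$(a)$] $\gB$ has Skolem functions;
\item[$(b)$] for every formula $\varphi(y,\bar z)$, the relation
$\{\bar c:\{E:\gB\models\varphi(E,\bar c)\}\in\mathcal U\}$ is defined by a formula
$d\varphi(\bar z)$.
\end{enumerate}
Until the end of \S4, a \emph{model} is a model of $\Th(\gB)$, and \emph{definable}
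means definable with parameters in this vocabulary. A definable subset of an internal
set is internal, because this is true in $\gB$. For the same reason induction and the
pigeonhole principle hold for definable relations on hyperfinite sets.
\end{notation}

\subsection{Covers}

\begin{definition}
An elementary extension $N$ of $M$ is \emph{tight} if no hyperfinite set of $M$ has
new members in $N$.
\end{definition}

In that case a hyperfinite set of $M$ has no new internal subsets either, since its
power set is hyperfinite. Tightness is transitive and passes to unions of chains.

\begin{claim}\label{cover}
Every model $M$ has a tight extension $M'$ of the same cardinality such that:
\begin{enumerate}
\item[$(a)$] some hyperfinite set $E\in M'$ contains every element of $M$;
\item[$(b)$] the trace on $M$ of any relation definable in $M'$ is definable in $M$.
\end{enumerate}
We call $M'$ the \emph{cover extension} of $M$, and $E$ the \emph{cover}.
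\end{claim}

\begin{proof}
The formulas $\varphi(y,\bar c)$ with $M\models d\varphi(\bar c)$ form a complete type
over $M$. Let $E$ realize it, and let $M'$ be the Skolem hull of $M\cup\{E\}$. Clause
$(a)$ holds by the choice of $\mathcal U$, and $(b)$ holds because the type is
definable. A function which takes values in a finite set on a set in $\mathcal U$ is
constant on a set in $\mathcal U$. For each term this is a sentence true in $\gB$, and
these sentences give tightness.
\end{proof}

\subsection{Independent paths}

A \emph{string} is a finite sequence in the sense of the model, with arbitrary
entries. We write $\sigma\tle\tau$ if $\tau$ extends $\sigma$. Let
$t_i(u_1,\dots,u_{r_i},z)$, for $i<\omega$, list the terms, where $r_i\ge1$ and dummy
variables are allowed. The following definition is read inside a model. It is first
order as long as the indices $i$ have a fixed standard bound.

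\begin{definition}
1) A \emph{commitment} is a tuple $(i,c,V,\bar\tau,v)$, where $\bar\tau$ is an
$r_i$-tuple of pairwise incomparable strings and $v$ is a truth value. We call $i$ its
index.

\noindent
2) Let $D$ be a function on a finite set $\Sigma$ of strings, whose values are strings
with $\sigma\tle D(\sigma)$. It \emph{obeys} this commitment if the statement
\[
t_i(D(\sigma_1),\dots,D(\sigma_{r_i}),c)\in V
\]
has truth value $v$ whenever $\sigma_l\in\Sigma$ and $\tau_l\tle\sigma_l$ for all $l$.

\noindent
3) A finite set $\Gamma$ of commitments is \emph{consistent} if on every finite set of
strings there is a function $D$ obeying all of $\Gamma$.
\end{definition}

We use the Halpern--L\"auchli theorem \cite{HL} in the following form. It is obtained
by taking the first two levels in the strong subtree version \cite[Ch.~3]{To}.

\begin{fact}\label{HL}
Let $T_1,\dots,T_r$ be rooted, finitely branching trees of height $\omega$ without
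maximal nodes. Colour $\bigcup_n\prod_lT_l(n)$ with two colours. Then there are $n<n'$,
nodes $\tau_l\in T_l(n)$ and sets $X_l\subseteq T_l(n')$ such that every immediate
successor of $\tau_l$ has an extension in $X_l$, and $\prod_lX_l$ is monochromatic.
\end{fact}

\begin{lemma}\label{step}
For each $m<\omega$ the following holds in every model, for commitments of index at
most $m$. If $\Gamma$ is consistent and $i,c,V,\bar\tau$ are as in a commitment, then
$\Gamma\cup\{(i,c,V,\bar\tau',v)\}$ is consistent for some $v$ and some $\bar\tau'$
with $\tau_l\tle\tau'_l$ for all $l$.
\end{lemma}

\begin{proof}
It suffices to argue in $\gB$. Suppose not. For each $\bar\tau'$ and $v$ choose a finite
set $\Sigma(\bar\tau',v)$ on which no function obeys the enlarged set.

We define trees $T_l$, starting from $T_l(0)=\{\tau_l\}$. Given the $n$-th levels, let
$\Sigma_n$ be the union of the sets $\Sigma(\bar\tau',v)$ over both $v$ and all
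$\bar\tau'\in\prod_lT_l(n)$. Take the members of $T_l(n)$, together with those members
of $\Sigma_n$ which extend one of them, and pad all these strings to a common greater
length. The resulting set is $T_l(n+1)$.

Choose $D_n$ obeying $\Gamma$ on $\bigcup_lT_l(n)\cup\bigcup_{k<n}\Sigma_k$. Colour
$\bar\sigma\in\prod_lT_l(n)$ by the truth value of $t_i(D_n(\bar\sigma),c)\in V$.
Fact \ref{HL} gives $n<n'$, a tuple $\bar\tau'$ of level $n$, sets $X_l$ and a colour
$v$.

Let $\sigma\in\Sigma(\bar\tau',v)$. It extends at most one $\tau'_l$. If it extends
$\tau'_l$, choose $\sigma'\tge\sigma$ in $X_l$, which is possible by the definition of
$T_l(n+1)$. Otherwise let $\sigma'=\sigma$. The function
$D(\sigma)=D_{n'}(\sigma')$ obeys $\Gamma$, because $\sigma\tle\sigma'$, and it obeys
$(i,c,V,\bar\tau',v)$. This contradicts the choice of $\Sigma(\bar\tau',v)$.
\end{proof}

For the rest of this section let
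\[
J_0\prec J_0'\prec J_1\prec J_1'\prec\cdots
\]
be a chain of tight extensions with union $J$, where $J'_m$ is the cover extension of
$J_m$, with cover $E_m$. Thus $J_m\subseteq E_m\subseteq J_{m+1}$. Fix an ultrapower
$J^*$ of $J$ by a nonprincipal ultrafilter on $\omega$.

We shall choose functions $\pi_m\in J'_m$ which extend each string in $E_m$. Relative
to them, a \emph{path} is a sequence $x=\langle x_m:m<\omega\rangle$ of strings with
$x_m\in J_m$ and $\pi_m(x_m)\tle x_{m+1}$. Let $x^\infty\in J^*$ be the class of
$\langle\pi_m(x_m):m<\omega\rangle$. It is a string extending every $x_m$. For a tuple
$\bar x$ of paths, $\bar x_m$ and $\bar x^\infty$ are formed coordinatewise, and
$\bar x$ is \emph{$m$-separate} if the strings in $\bar x_m$ are distinct. Two open
subsets of a space are \emph{apart} if their closures are disjoint.

\begin{proposition}\label{paths}
There are functions $\pi_m\in J'_m$ and hyperfinite sets $H_m\in J'_m$, with
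$E_m\subseteq H_m$, such that the following hold.
\begin{enumerate}
\item[$(a)$] For each string $\nu\in E_m$, the string $\pi_m(\nu)$ extends $\nu$ and has
all members of $E_m$ among its entries. Distinct strings have incomparable images.
\item[$(b)$] If $i\le m$, $c\in E_m$, $V\in H_m$ and $\bar x$ is $m$-separate, then
\[
t_i(\bar x^\infty,c)\in V\iff t_i(\pi_m(\bar x_m),c)\in V.
\]
\item[$(c)$] Let $i\le m$, let $c,c'\in E_m$, and let $Y\in E_m$ be a space. Let
$\bar x$ and $\bar y$ each be $m$-separate, and assume that any two of the paths in
them with the same $m$-th string are equal. If $t_i(\bar x^\infty,c)$ and
$t_i(\bar y^\infty,c')$ lie respectively in two open subsets of $Y$ which are apart
and belong to $J$, then they lie in two such sets belonging to $H_m$.
\item[$(d)$] For any set $A$ of paths, the Skolem hull of $J\cup\{x^\infty:x\in A\}$
in $J^*$ is a tight extension of $J$.
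\end{enumerate}
\end{proposition}

\begin{proof}
We also choose increasing consistent sets $\Gamma_m\in J'_m$ of commitments of index at
most $m$. Put $\Gamma_{-1}=\emptyset$. At stage $m$ we work in $J'_m$.

A \emph{state} consists of a consistent set $\Gamma\supseteq\Gamma_{m-1}$ of commitments
of index at most $m$, together with a function $\nu\mapsto\nu^\circ$ on the strings in
$E_m$ which has the properties listed in $(a)$. States exist: extend each $\nu$ by a
list of $E_m$, pad to a common length, and append $\nu$ itself as a last entry. We
\emph{extend} a state by enlarging $\Gamma$ and lengthening the strings $\nu^\circ$.

An \emph{instance} is a triple $(i,c,\bar\nu)$, where $i\le m$, $c\in E_m$, and
$\bar\nu$ is an $r_i$-tuple of distinct strings in $E_m$. A state \emph{places} it
inside $V$ if $\Gamma$ contains some $(i,c,V,\bar\tau,\mathrm{true})$ with
$\tau_l\tle\nu_l^\circ$ for all $l$. Placing it outside $V$ is defined likewise, with
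the value false. A state \emph{separates} a pair of instances in a space $Y\in E_m$ if it
places them inside open subsets of $Y$ which are apart. These relations are preserved by
extension.

There are only finitely many triples consisting of a space in $E_m$ and two instances.
Choose a state which separates as many of these triples as possible. Let
$H_m\supseteq E_m$ be a finite set containing witnessing open sets for each separated
triple. By finitely many applications of Lemma \ref{step}, extend the state to a state
$(\Gamma_m,\circ)$ which places every instance inside or outside every $V\in H_m$.
Finally choose $D$ obeying $\Gamma_m$ on the set of all $\nu^\circ$, and put
$\pi_m(\nu)=D(\nu^\circ)$. Clause $(a)$ holds. It implies that an $m$-separate tuple is
$m'$-separate for all $m'\ge m$.

For $(b)$, let $(i,c,V,\bar\tau,v)\in\Gamma_m$ be a commitment which places
$(i,c,\bar x_m)$. For every $m'\ge m$ this commitment belongs to $\Gamma_{m'}$, and the
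strings $\bar x_{m'}^\circ$ of stage $m'$ extend $\bar\tau$. So
$t_i(\pi_{m'}(\bar x_{m'}),c)\in V$ has truth value $v$ for all $m'\ge m$. By
\L o\'s's theorem, so does $t_i(\bar x^\infty,c)\in V$.

For $(c)$, let $V,V'\in J$ be the given open sets, and take $m'>m$ with
$V,V'\in E_{m'}$. By the previous paragraph, two commitments in $\Gamma_{m'}$ place
$(i,c,\bar x_{m'})$ inside $V$ and $(i,c',\bar y_{m'})$ inside $V'$. Add these two to
$\Gamma_m$. For each path $z$ in $\bar x$ or $\bar y$, replace $z_m^\circ$ by the string
$z_{m'}^\circ$ of stage $m'$; our assumption makes this unambiguous. We obtain in $J$ a
state of stage $m$ which extends $(\Gamma_m,\circ)$ and separates $(i,c,\bar x_m)$ from
$(i,c',\bar y_m)$ in $Y$. The maximality of the state chosen first also holds in $J$, by
elementarity. Hence that state already separated this pair, with witnesses in $H_m$. By
the proof of $(b)$, the two points lie in these witnesses.

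For $(d)$, every element of the hull has the form $t_i(\bar x^\infty,c)$, with $\bar x$
a tuple of distinct paths and $c\in J$. Suppose that it belongs to a hyperfinite set
$B\in J$. Take $m\ge i$ such that $\bar x$ is $m$-separate and $c,B\in J_m$. By
tightness, $B$ and the singletons of all its members lie in $J_m\subseteq H_m$. By $(b)$,
the element $a=t_i(\pi_m(\bar x_m),c)$ belongs to $B$. By $(b)$ again, applied to
$\{a\}$, we get $t_i(\bar x^\infty,c)=a$.
\end{proof}

\section{Guessing and Prediction}

Fix $\mu=\mu^{\aleph_0}$, and let $\lambda=\mu^+$ and $\kappa=\lambda^+$. Then
$\lambda^{\aleph_0}=\lambda$. The first lemma is a case of Shelah's club guessing
\cite[Ch.~III]{Shg}. We need the guessing points to have cofinality $\lambda$.

\begin{lemma}\label{guess}
There are a set $S\subseteq\kappa$ of ordinals of cofinality $\aleph_0$ and, for each
$\delta\in S$, an increasing sequence $\langle\gamma^\delta_m:m<\omega\rangle$ of
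ordinals of cofinality $\lambda$ with supremum $\delta$, such that every club of
$\kappa$ contains one of these sequences.
\end{lemma}

\begin{proof}
For each $\alpha<\kappa$ with $\cf(\alpha)<\lambda$, including successors, fix a cofinal
set $c_\alpha\subseteq\alpha$ of size $<\lambda$. We may restrict attention to clubs $C$
containing $0$. For $\delta$ of cofinality $\aleph_0$, let $T(C,\delta)$ be the least
set which contains $\delta$ and is closed under the following rule:
\begin{enumerate}
\item[$(*)$] if $\alpha$ is in the set, $\cf(\alpha)<\lambda$ and $\zeta\in c_\alpha$,
then $\max(C\cap[0,\zeta])$ is in the set.
\end{enumerate}
It is generated in $\omega$ rounds and has size $<\lambda$. Its members other than
$\delta$ belong to $C$.

Suppose that $\varepsilon\in C\cap\delta$ has cofinality $\lambda$, and let $\alpha$ be
the least member of $T(C,\delta)$ with $\alpha\ge\varepsilon$. Then
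$\cf(\alpha)=\lambda$. Otherwise $\alpha>\varepsilon$, and $(*)$, applied to some
$\zeta\ge\varepsilon$ in $c_\alpha$, gives a smaller such member.

Let $S_C$ be the set of $\delta$ of cofinality $\aleph_0$ which are limits of points of
$C$ of cofinality $\lambda$. For each $\delta\in S_C$ we can now choose a sequence of the
required form inside $T(C,\delta)$. Suppose that for no $C$ does this system satisfy the
lemma. Choose decreasing clubs $C_j$, for $j<\lambda$, so that $C_{j+1}$ contains none of
the sequences chosen for $C_j$. Take $\delta\in S_C$, where $C=\bigcap_jC_j$.

For fixed $\zeta$, the ordinal $\max(C_j\cap[0,\zeta])$ is nonincreasing in $j$, hence
eventually constant. Since $\lambda$ is regular, induction shows that each round in the
generation of $T(C_j,\delta)$ is eventually constant. Since $\lambda$ is also
uncountable, $T(C_j,\delta)=T(C_{j+1},\delta)$ for some $j$. The sequence chosen for
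$C_j$ and $\delta$ is then contained in $C_{j+1}$, a contradiction.
\end{proof}

The second lemma is a form of the strong black box; see \cite[Ch.~XIII]{EM}.

\begin{lemma}\label{box}
There is a set $A\subseteq{}^\omega\lambda$ with the following property. Let $\cF$ be a
countable set of finitary functions on $\lambda$, and let
$F:{}^{<\omega}\lambda\times\lambda\to\lambda$ satisfy $F(s,\alpha)>\alpha$. Then there
are $\eta\in A$, ordinals $\alpha_m$ and a set $P\subseteq\lambda$ such that:
\begin{enumerate}
\item[$(a)$] $\eta(m)=F(\eta\rest m,\alpha_m)$ and $\alpha_m<\eta(m)<\alpha_{m+1}$ for
all $m$;
\item[$(b)$] $P$ contains the range of $\eta$ and is closed under $\cF$;
\item[$(c)$] if $\eta'\in A\setminus\{\eta\}$ has its range in $P$, then
$\sup\eta'<\sup\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi<\lambda$ fix a surjection $e_\xi:\mu\to\xi+1$. A \emph{label} is a pair
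$(w,\bar o)$, where $w\subseteq\mu$ is countable and $\bar o\in{}^\omega\omega_1$. There
are $\mu$ labels. Assign a label to each $\varepsilon<\lambda$ of cofinality $\aleph_0$,
so that every label is used on a stationary set. Let $A$ consist of the strictly
increasing $\eta$ such that
\[
\otp(e_{\eta(m)}[w])=o_m\quad\text{for all }m,
\]
where $(w,\bar o)$ is the label of $\sup\eta$.

Given $\cF$ and $F$, add to $\cF$ the function $(\xi,\zeta)\mapsto e_\xi(\zeta)$ and a
function providing right inverses to the $e_\xi$. Write $\operatorname{cl}$ for closure
under $\cF$. Each label $(w,\bar o)$ determines a game. In round $m$, player I chooses
$\zeta_m<\lambda$. Player II then chooses $\alpha_m<\lambda$ above $\zeta_m$ and above the
earlier values of $\eta$, and we set $\eta(m)=F(\eta\rest m,\alpha_m)$. Player II wins if
for every $m$,
\[
\operatorname{cl}(w\cup\{\eta(0),\dots,\eta(m)\})\cap\mu=w
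\quad\text{and}\quad\otp(e_{\eta(m)}[w])=o_m.
\]
The game is closed, hence determined.

Suppose that I had a winning strategy for every label. Let II always play above the $\mu$
moves recommended by these strategies. For the resulting $\eta$, put
$w=\operatorname{cl}(\operatorname{ran}\eta)\cap\mu$ and $o_m=\otp(e_{\eta(m)}[w])$. Then
II has beaten the strategy for $(w,\bar o)$, which is absurd.

So II has a winning strategy for some label $(w,\bar o)$. Choose $\varepsilon>\mu$ with
this label and closed under $\cF$, $F$ and the strategy. Let I play a sequence cofinal in
$\varepsilon$. We get $\eta\in A$ satisfying $(a)$, with $\sup\eta=\varepsilon$. The set
$P=\operatorname{cl}(w\cup\operatorname{ran}\eta)$ is contained in $\varepsilon$, and
$P\cap\mu=w$. Hence $P\cap(\xi+1)=e_\xi[w]$ for every $\xi\in P$.

Let $\eta'\in A$ have its range in $P$, and suppose that $\sup\eta'=\varepsilon$. Then
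$P\cap(\eta'(m)+1)$ and $P\cap(\eta(m)+1)$ both have order type $o_m$. So
$\eta'(m)=\eta(m)$ for all $m$, which proves $(c)$.
\end{proof}

\section{Proof of the Theorem}

Fix $S$, the sequences $\langle\gamma^\delta_m:m<\omega\rangle$ and the set $A$ from
\S3. By compactness we may replace $M_0$ by an elementary extension of cardinality
$\lambda$ which expands to a model of $\Th(\gB)$. We build a continuous chain
$\langle M_\gamma:\gamma<\kappa\rangle$ of tight extensions, each of cardinality
$\lambda$. If $\gamma\notin S$, let $M_{\gamma+1}$ be the cover extension of $M_\gamma$.

If $\delta\in S$, apply Proposition \ref{paths} with
\[
J_m=M_{\gamma^\delta_m},\qquad J'_m=M_{\gamma^\delta_m+1},\qquad J=M_\delta.
\]
For each $m$, list the strings of $J_{m+1}$ without repetition as
$\langle\rho_{m,\xi}:\xi<\lambda\rangle$. For $s\in{}^m\lambda$ define a string
$x_s\in J_m$ by letting $x_{\langle\rangle}$ be empty and
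\[
x_{s\cat\langle\xi\rangle}=\pi_m(x_s)\cat\rho_{m,\xi}.
\]
By \ref{paths}$(a)$, the map $s\mapsto x_s$ is injective on ${}^m\lambda$. We identify
$\eta\in{}^\omega\lambda$ with the path $\langle x_{\eta\rest m}:m<\omega\rangle$. Let
$M_{\delta+1}$ be the Skolem hull of $M_\delta\cup\{\eta^\infty:\eta\in A\}$. It is tight
by \ref{paths}$(d)$, and has cardinality $\lambda$ since
$|A|\le\lambda^{\aleph_0}=\lambda$.

Let $M=\bigcup_{\gamma<\kappa}M_\gamma$. Cover extensions are proper, so $|M|=\kappa$.

\begin{claim}\label{basic}
1) If $\gamma\notin S$, then the trace on $M_\gamma$ of any relation definable in $M$ is
definable in $M_\gamma$.

\noindent
2) If $\cf(\gamma)=\lambda$, then every subset of $M_\gamma$ of size $<\lambda$ is
contained in a hyperfinite set of $M_\gamma$.

\noindent
3) Parts (1) and (2) of Theorem \ref{main} hold.
\end{claim}

\begin{proof}
1) Restrict the relation to the cover of $M_\gamma$. By tightness the restriction belongs
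to $M_{\gamma+1}$. Now use \ref{cover}$(b)$.

\noindent
2) The set is contained in $M_{\gamma'}$ for some successor $\gamma'<\gamma$. Take the
cover of $M_{\gamma'}$.

\noindent
3) By tightness a hyperfinite set is contained in some $M_\gamma$, so it has size at most
$\lambda$. Conversely a set of size at most $\lambda$ is contained in some cover.

Let $Z$ be as in \ref{main}(2). Choose $\gamma$ of cofinality $\lambda$ with
$(M_\gamma,Z\cap M_\gamma)\prec(M,Z)$. The intersection of $Z$ with the cover of
$M_\gamma$ is internal, so $Z\cap M_\gamma$ is definable in $M_\gamma$ by (1). By
elementarity $Z$ is definable in $M$, hence internal.
\end{proof}

We prove \ref{main}(3) by contradiction. So assume:
\begin{enumerate}
\item[$\boxplus_1$] $f:X\to Y$ is continuous, $Y$ is regular, $O_0\subseteq X$ is a
nonempty open set, and $f$ is internal on no nonempty open subset of $O_0$.
\end{enumerate}
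To each string $\sigma$ we attach a nonempty open set $O(\sigma)$, by recursion inside
$M$. The empty string gets $O_0$. We put $O(\sigma\cat\langle a\rangle)=a$ if $a$ is a
nonempty open subset of $O(\sigma)$, and $O(\sigma\cat\langle a\rangle)=O(\sigma)$
otherwise. Thus $\sigma\tle\tau$ implies $O(\tau)\subseteq O(\sigma)$.

Let $C$ be a club of ordinals $\gamma$ such that $X,Y,O_0\in M_\gamma$ and
$(M_\gamma,f\rest M_\gamma)\prec(M,f)$. Images under $f$ are taken in $M$. For
$\gamma\in C$ and $O,V\in M_\gamma$, the statement $f[O]\subseteq V$ may equally be read
in $(M_\gamma,f\rest M_\gamma)$.

\begin{lemma}\label{escape}
Let $\gamma\in C\setminus S$. Let $B\in M_\gamma$ be hyperfinite, let $g$ be a function of
two variables definable in $M$, and let $\sigma_0\in M_\gamma$ be a string. Then
$M_\gamma$ contains a string $\sigma\tge\sigma_0$ and open sets $V,V'\subseteq Y$ which
are apart, such that $f[O(\sigma)]\subseteq V$ and $V'$ contains every point of $Y$ of the
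form $g(p,\sigma)$ with $p\in B$.
\end{lemma}

\begin{proof}
Suppose not. In this proof all strings, open sets and points other than the values of $g$
are taken from $M_\gamma$. For $\sigma\tge\sigma_0$, let $\cT(\sigma)$ be the family of
open $W\subseteq Y$ such that
\[
\text{for every }\tau\tge\sigma\text{ there is }p\in B\text{ with }
g(p,\tau)\in\overline W.
\]
This family increases with $\sigma$. By \ref{basic}(1), the relations
$g(p,\tau)\in\overline W$ and $W\in\cT(\sigma)$ are definable in $M_\gamma$. We note:
\begin{enumerate}
\item[$(*)_1$] if $V,W$ are open, $f[O(\sigma)]\subseteq V$ and
$\overline V\subseteq W$, then $W\in\cT(\sigma)$.
\end{enumerate}
Indeed, $V$ and $Y\setminus\overline W$ are apart, and $f[O(\tau)]\subseteq V$ for all
$\tau\tge\sigma$. So $(*)_1$ follows from the failure of the lemma.

A hyperfinite subfamily of $\cT(\sigma)$ whose members are pairwise apart has at most
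$|B|$ members, counted in $M_\gamma$. This is because one point $g(p,\sigma)$ lies in the
closure of at most one of them. Hence there are $\sigma_1\tge\sigma_0$ and such a family
$\cV\subseteq\cT(\sigma_1)$ of the largest size possible for any $\sigma\tge\sigma_0$.

Choose $a\in O(\sigma_1)$. The point $f(a)$ lies in the closure of at most one member of
$\cV$. Remove that member, if there is one, to obtain $\cV'$. By regularity, $f(a)$ has an
open neighbourhood $W_0$ which is apart from every member of $\cV'$. By continuity there is
$\sigma_2\tge\sigma_1$ with $f[O(\sigma_2)]\subseteq W_0$. Then:
\begin{enumerate}
\item[$(*)_2$] for $\tau\tge\sigma_2$, the family $\cT(\tau)$ does not contain two subsets
of $W_0$ which are apart.
\end{enumerate}
Otherwise adding them to $\cV'$ would give a family larger than $\cV$.

We claim that for $u\in O(\sigma_2)$, the value $f(u)$ is the unique $y\in W_0$ such that:
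\begin{enumerate}
\item[$(*)_3$] for all open $O\ni u$ and all open $W$ with $y\in W\subseteq W_0$, there is
$\tau\tge\sigma_2$ with $O(\tau)\subseteq O$ and $W\in\cT(\tau)$.
\end{enumerate}
For $y=f(u)$, choose an open $V\ni y$ with $\overline V\subseteq W$, and an open $O'$ with
$u\in O'\subseteq O\cap O(\sigma_2)$ and $f[O']\subseteq V$. By $(*)_1$, the string
$\tau=\sigma_2\cat\langle O'\rangle$ is as required.

For $y\ne f(u)$, choose open sets $W\ni y$ and $W'\ni f(u)$ inside $W_0$ which are apart.
Choose an open $V\ni f(u)$ with $\overline V\subseteq W'$, and an open $O\ni u$ with
$f[O]\subseteq V$. If $\tau\tge\sigma_2$ and $O(\tau)\subseteq O$, then $W'\in\cT(\tau)$ by
$(*)_1$, so $W\notin\cT(\tau)$ by $(*)_2$. Thus $(*)_3$ fails.

So a formula without $f$ defines $f\rest O(\sigma_2)$ in $M_\gamma$. As $\gamma\in C$, the
same formula defines $f\rest O(\sigma_2)$ in $M$. This contradicts $\boxplus_1$.
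\end{proof}

By Lemma \ref{guess} we can fix $\delta$ such that:
\begin{enumerate}
\item[$\boxplus_2$] $\delta\in S$, and $\gamma^\delta_m\in C$ for all $m$.
\end{enumerate}
From now on $J_m,E_m,H_m,\pi_m,x_s$ and $J^*$ are the objects used at stage $\delta$. Note
that $\gamma^\delta_m\notin S$, since it has cofinality $\lambda$.

\begin{claim}\label{move}
For every $s\in{}^n\lambda$ and $\alpha<\lambda$ there is an ordinal
$\xi=F(s,\alpha)>\alpha$ such that $\sigma=x_{s\cat\langle\xi\rangle}$ satisfies:
\begin{enumerate}
\item[$(a)$] $f[O(\sigma)]$ does not meet two members of $H_n$ which are open in $Y$ and
apart;
\item[$(b)$] there are open sets $V,V'\in J_{n+1}$ which are apart, such that
$f[O(\sigma)]\subseteq V$ and $V'$ contains every point of $Y$ of the form
\[
t_i\bigl(\pi_{n+1}(\sigma),\pi_{n+1}(x_{s_2}),\dots,\pi_{n+1}(x_{s_{r_i}}),c\bigr),
\]
where $i\le n$, $c\in E_n$, and each $s_l\in{}^{n+1}\lambda$ has $s_l(n)\le\alpha$.
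\end{enumerate}
\end{claim}

\begin{proof}
By \ref{basic}(2), the strings $\rho_{n,\zeta}$ with $\zeta\le\alpha$ lie in a hyperfinite
set of $J_{n+1}$. Also $x_{s'}\in E_n$ for every $s'\in{}^n\lambda$. So there is a
hyperfinite set $B_0\in J_{n+1}$ of strings which contains $x_{s'\cat\langle\zeta\rangle}$
for all such $s'$ and $\zeta$.

Choose a point $a\in O(\pi_n(x_s))$ in $J_{n+1}$. Remove from $Y$ the closure of each open
member of $H_n$ whose closure misses $f(a)$. What remains is an open neighbourhood
$W\in J_{n+1}$ of $f(a)$, and $W$ does not meet two members of $H_n$ which are apart. By
continuity choose $\sigma_0\tge\pi_n(x_s)$ in $J_{n+1}$ with $f[O(\sigma_0)]\subseteq W$.
Pad it so that it is longer than every member of $B_0$. Every extension of $\sigma_0$ in
$J_{n+1}$ satisfies $(a)$, and equals $x_{s\cat\langle\xi\rangle}$ for some $\xi>\alpha$.

Let $B$ be the hyperfinite set of all $p=(i,c,\sigma_2,\dots,\sigma_{r_i})$ with $i\le n$,
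$c\in E_n$ and $\sigma_l\in B_0$. For strings $\sigma\in E_{n+1}$ put
\[
g(p,\sigma)=t_i\bigl(\pi_{n+1}(\sigma),\pi_{n+1}(\sigma_2),\dots,
\pi_{n+1}(\sigma_{r_i}),c\bigr),
\]
and give $g$ a fixed value elsewhere. Only finitely many terms occur, so $g$ is definable
in $M$. Lemma \ref{escape}, for $\gamma=\gamma^\delta_{n+1}$, gives $(b)$.
\end{proof}

Next we define the functions to which Lemma \ref{box} will be applied. Let $i\le m$ and
$s\in{}^{m+1}\lambda$. Call a tuple $(c',s_2,\dots,s_{r_i})$, with $c'\in E_m$ and
$s_l\in{}^m\lambda$, \emph{plausible} for $(i,s)$ if:
\begin{enumerate}
\item[$\boxplus_3$] the sequences $s\rest m,s_2,\dots,s_{r_i}$ are distinct, the point
\[
t_i\bigl(\pi_m(x_{s\rest m}),\pi_m(x_{s_2}),\dots,\pi_m(x_{s_{r_i}}),c'\bigr)
\]
lies in $Y$, and every open subset of $Y$ in $H_m$ which contains this point meets
$f[O(x_s)]$.
\end{enumerate}
Whenever a plausible tuple exists, choose one. Each entry of each chosen $s_l$ is then a
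function of the $m+1$ ordinals in $s$, and we give this function the value $0$ where no
tuple was chosen. Let $\cF$ be the countable set of all these functions. Apply Lemma
\ref{box} to $\cF$ and to the function $F$ of Claim \ref{move}. We obtain $\eta\in A$,
ordinals $\alpha_m$ and a set $P$.

The string $\eta^\infty$ belongs to $M_{\delta+1}$ and extends every $x_{\eta\rest m}$.
Choose $a\in O(\eta^\infty)$ in $M$, and let $y=f(a)$. Then:
\begin{enumerate}
\item[$\boxplus_4$] $y\in f[O(x_{\eta\rest m})]$ for all $m$.
\end{enumerate}
By \ref{paths}$(a)$, the entries of $\eta^\infty$ form a hyperfinite set
$E\in M_{\delta+1}$ containing $M_\delta$. By tightness, $\{V\in E:y\in V\}$ belongs to
$M_{\delta+1}$. So by elementarity some $y'\in M_{\delta+1}$ lies in exactly the same sets
of $M_\delta$ as $y$. Write
\[
y'=t_i(\eta^\infty,\eta_2^\infty,\dots,\eta_r^\infty,c),
\]
where $r=r_i$, $c\in M_\delta$, and $\eta,\eta_2,\dots,\eta_r$ are distinct members of $A$.
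We show that the other paths can be replaced by paths whose entries are small.

\begin{claim}\label{replace}
There are $c'\in M_\delta$ and $\eta'_2,\dots,\eta'_r\in{}^\omega\lambda$, distinct from
each other and from $\eta$, such that:
\begin{enumerate}
\item[$(a)$] $\eta'_l(n)\le\alpha_n$ for all $l$ and all large $n$;
\item[$(b)$] the point
$z=t_i(\eta^\infty,(\eta'_2)^\infty,\dots,(\eta'_r)^\infty,c')$ of $J^*$ lies in $Y$, and
$y'$ and $z$ do not lie respectively in two open subsets of $Y$ which are apart and belong
to $M_\delta$.
\end{enumerate}
\end{claim}

\begin{proof}
Take $m\ge i$ so large that $c\in E_m$, the tuple $(\eta,\eta_2,\dots,\eta_r)$ is
$m$-separate, and every $\eta_k$ whose range is not contained in $P$ has one of its first
$m$ entries outside $P$.

By \ref{paths}$(b)$ and $\boxplus_4$, the tuple $(c,\eta_2\rest m,\dots,\eta_r\rest m)$ is
plausible for $(i,\eta\rest(m+1))$. Let $(c',s_2,\dots,s_r)$ be the plausible tuple that
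was chosen. All entries of the $s_l$ are in $P$, by \ref{box}$(b)$. We define $\eta'_l$ by
cases.

If $s_l=\eta_k\rest m$ for some $k$, put $\eta'_l=\eta_k$. By the choice of $m$, the range
of $\eta_k$ is contained in $P$. Hence $\sup\eta'_l<\sup\eta=\sup_n\alpha_n$, by
\ref{box}$(c)$. Otherwise let $\eta'_l$ be $s_l$ followed by zeros. In both cases $(a)$
holds.

The tuple $(\eta,\eta'_2,\dots,\eta'_r)$ is $m$-separate by $\boxplus_3$, and $z\in Y$ by
\ref{paths}$(b)$. The two tuples of paths satisfy the assumption of \ref{paths}$(c)$. So if
$(b)$ failed, there would be open sets $V,V'\in H_m$ which are apart, with $y'\in V$ and
$z\in V'$. The set $f[O(x_{\eta\rest(m+1)})]$ meets $V$, because $y\in V$. It meets $V'$ by
\ref{paths}$(b)$ and plausibility. Since $\eta(m)=F(\eta\rest m,\alpha_m)$, this
contradicts \ref{move}$(a)$.
\end{proof}

Now take $n\ge i$ so large that $c'\in E_n$, the tuple $(\eta,\eta'_2,\dots,\eta'_r)$ is
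$n$-separate, and $\eta'_l(n)\le\alpha_n$ for all $l$. As
$\eta(n)=F(\eta\rest n,\alpha_n)$, Claim \ref{move}$(b)$ provides open sets
$V,V'\in J_{n+1}\subseteq H_{n+1}$ which are apart. By $\boxplus_4$ we have $y\in V$, so
$y'\in V$. By \ref{paths}$(b)$ at level $n+1$, the point
\[
t_i\bigl(\pi_{n+1}(x_{\eta\rest(n+1)}),\pi_{n+1}(x_{\eta'_2\rest(n+1)}),\dots,
\pi_{n+1}(x_{\eta'_r\rest(n+1)}),c'\bigr)
\]
lies in the same members of $H_{n+1}$ as $z$. It therefore lies in $Y$, and so in $V'$ by
\ref{move}$(b)$. Hence $z\in V'$. This contradicts \ref{replace}$(b)$, and Theorem
\ref{main} is proved.\qed

\section{Fields and Unstable Structures}

In this section $M$ is as in Theorem \ref{main}. Hausdorff topological groups are regular,
and so are order topologies.

\begin{proof}[Proof of Theorem \ref{fields}]
1) Let $f:K\to L$ be a continuous embedding. It is internal on some nonempty open set $O$.
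Fix $u\in O$. Since $K$ is not discrete, for each $a\in K$ there is $y\ne0$ such that
$u+y$ and $u+ay$ are in $O$. For any such $y$,
\begin{equation}\label{ratio}
f(a)=\frac{f(u+ay)-f(u)}{f(u+y)-f(u)}.
\end{equation}
So $f$ is internal. Isomorphisms of ordered or valued fields are continuous.

\medskip\noindent
2) Recall that a Scott cut is a cut without an endpoint which has points on its two sides
arbitrarily close together. Suppose that $Z$ is the lower part of such a cut in $\bbR^M$.
If $E\subseteq\bbR^M$ is hyperfinite, then some interval around the cut contains at most one
point of $E$, so $Z\cap E$ is internal. By \ref{main}(2), $Z$ is internal. It then has a
supremum, a contradiction.

Now let $K$ be a topological field homeomorphic to $\bbR^M$, and identify the two spaces.
Until further notice all field operations and constants are those of $K$, while intervals are
those of $\bbR^M$. The map $G(x,y,z)=xy+z$ is continuous. So it is internal on a product
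$I_1\times I_2\times I_3$ of open intervals, where we may take $0\notin I_1\cup I_2$. Choose
$a\in I_1$, $b\in I_2$ and $c\in I_3$, and let $\theta(s)=c+abs$. This is a homeomorphism.

For $s$ near $0$, the point $x_s=a(1+s)$ is the unique $x\in I_1$ with
$G(x,b,c)=G(a,b,\theta(s))$. Likewise $y_s=b(1+s)$ is the unique $y\in I_2$ with
$G(a,y,c)=G(a,b,\theta(s))$. Moreover
\[
G(x_s,b,\theta(t))=G(a,b,\theta(s+t)),\qquad
G(x_s,y_t,c)=G(a,b,\theta(s+t+st)),
\]
and $G(a,b,\cdot)$ is injective. So on a small interval around $c$, the points $\theta(s+t)$
and $\theta(s+t+st)$ are internal functions of $\theta(s)$ and $\theta(t)$. On a smaller
interval the same holds for $\theta(st)$, since $st$ is the solution $u$ of
$u+(s+t)=s+t+st$. After changing the identification by $\theta$, we may therefore assume:
\begin{enumerate}
\item[$(*)$] addition and multiplication of $K$ are internal on $I\times I$, for some open
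interval $I\ni0$.
\end{enumerate}

Let $W\ni0$ be an interval so small that all sums and products below stay in $I$. As $K$ is
not discrete, each of its elements has the form $s/t$ with $s,t\in W$ and $t\ne0$. Equality,
addition and multiplication of such fractions are expressed by
\[
st'=s't,\qquad (st'+s't)t''=s''tt',\qquad ss't''=s''tt'.
\]
By $(*)$ these relations are internal. So the classes of pairs $(s,t)$ form an internal field
$K'$, and there is a field isomorphism $j:K\to K'$. Fix $t_0\in W\setminus\{0\}$. On a small
interval $W_0\ni0$ the map $j$ is internal, as it sends $s$ to the class of $(st_0,t_0)$.

The translates of the sets $j[I']$, for open intervals $0\in I'\subseteq W_0$, form an
internal family. It is the image under $j$ of a basis of $K$. The axioms of a Hausdorff
topological field are first order statements about a basis. So in the sense of $M$, this
family makes $K'$ a Hausdorff topological field, with an open subset homeomorphic to a real
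interval. A nondiscrete locally compact field which is not totally disconnected is isomorphic
to $\bbR$ or to $\mathbb C$ \cite[Ch.~I]{We}, and no open subset of $\mathbb C$ is
homeomorphic to an interval. Applying this inside $M$ gives $K\cong K'\cong\bbR^M$.

\medskip\noindent
3) The real closure of any ordered field is elementarily equivalent to $\bbR$. By compactness
it embeds in $\bbR^{M_0}$ for some universe $M_0$. Take $K=\bbR^M$. An ordered field with the
order type of $K$ is homeomorphic to $K$, so (2) applies. A field isomorphism with a real
closed field preserves the order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
1) An order isomorphism is continuous for the order topologies.

\medskip\noindent
2) Let $n$ be the length of $\bar y$. Let $\mathbf S(A)$ be the space of complete
$\varphi$-types over $A$, computed in $M$. Its points are the internal sets $p\subseteq A^n$
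such that, for each hyperfinite $E\subseteq A^n$, some $\bar a$ satisfies
$\varphi(\bar a,\bar b)\leftrightarrow\bar b\in p$ for all $\bar b\in E$. In the sense of $M$
it is compact and Hausdorff, hence regular. The same applies to $\mathbf S(B)$.

Let $p\in\mathbf S(A)$, and let $E'\subseteq B^n$ be hyperfinite. By \ref{main}(1),
$F^{-1}[E']$ is contained in a hyperfinite set $E\subseteq A^n$. Choose $\bar a$ for $p$ and
$E$. Then
\[
F[p]\cap E'=\{\bar b'\in E':B\models\varphi(F(\bar a),\bar b')\},
\]
which is internal. By \ref{main}(2), $F[p]$ is internal, and so $F[p]\in\mathbf S(B)$. Also
$F[p]\cap E'$ depends only on $p\cap E$. Thus $p\mapsto F[p]$ is continuous.

Work in $M$. Let $L$ be the compact space of final segments of $\bbQ$, and put
$\varrho(p)=\{r:\bar b_r\in p\}$. By the choice of the $\bar a_q$ and compactness, every
member of $L$ is a value of $\varrho$. By Zorn's lemma and compactness there is a minimal
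closed set $C\subseteq\mathbf S(A)$ with $\varrho[C]=L$.

By \ref{main}(3), the map $p\mapsto F[p]$ is internal on a nonempty relatively open set
$C'\subseteq C$. By minimality, $\varrho[C\setminus C']$ is a proper closed subset of $L$. So
$\varrho[C']$ contains a nonempty open subset of $L$. Hence it contains $\{r:r>q\}$ for all
$q$ in some open interval $I$. It follows that the sets $\{p\in C':\bar b_r\in p\}$, for
$r\in I$, are distinct. Define $g(\bar b')$ to be the $r\in I$, if there is one, such that
\[
\bar b'\in F[p]\iff\bar b_r\in p\qquad\text{for all }p\in C'.
\]
This function is internal, and $g(F(\bar b_r))=r$ for all $r\in I$.
\end{proof}

\section{Concluding remarks}

It remains to define the logic of Theorem \ref{compact}. A pair of formulas
$\vartheta(\bar x)$ and $\vartheta'(\bar x,\bar z)$, possibly with further free variables,
\emph{presents a space} if the sets defined by $\vartheta'$, as $\bar z$ varies, form a basis
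for a topology on the set defined by $\vartheta$. The nonempty ones are called \emph{basic}.
That the pair presents a space, or a regular space, is a first order statement about
$\vartheta$ and $\vartheta'$.

\begin{definition}\label{logic}
The logic $\bbL(Q)$ extends first order logic by relation variables and one formation rule.
Let $X$ and $Y$ be pairs of formulas as above, let $f$ be a relation variable of suitable arity
which is not free in them, and let $\psi(f)$ be a formula. Then $(Qf:X\to Y)\,\psi(f)$ is a
formula. It holds when:
\begin{enumerate}
\item[$(a)$] $X$ presents a space and $Y$ presents a regular space;
\item[$(b)$] there is a continuous map $f$ from a basic subset of $X$ into $Y$ such that
$\psi(f\rest O)$ holds for every basic set $O$ contained in the domain of $f$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $\Sigma$ be a finitely satisfiable set of sentences, of any cardinality. Choose $\beta$ so
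that every finite subset of $\Sigma$ has a model in $V_\beta$. Satisfaction of a fixed formula
of $\bbL(Q)$ is expressed in $(V_\beta,\in)$ by a first order formula. So by first order
compactness there is a universe $M_0$, with an internal set $N$ and internal interpretations of
all the symbols, such that $M_0$ believes each sentence of $\Sigma$ to hold in $N$. Let
$M\succ M_0$ be as in Theorem \ref{main}, and interpret $N$ in $M$.

We show by induction on formulas that truth in $N$ agrees with truth as computed by $M$,
whenever the free relation variables have internal values. Only the rule for $Q$ needs
attention. By induction the presentations define the same sets in both senses, so clause $(a)$
is absolute. The basic sets generate the topology used in Theorem \ref{main}.

An internal witness to $(b)$ is a true witness, by the induction hypothesis applied to its
restrictions. Conversely let $f$ be a true witness. By \ref{main}(3) it is internal on some
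basic set $O_1$. For every basic $O\subseteq O_1$ the formula $\psi(f\rest O)$ is true, and by
induction $M$ believes it. So $f\rest O_1$ is an internal witness. This completes the induction,
and $N\models\Sigma$.

To say that two dense orders have isomorphic intervals, take bounded open intervals as basic
sets, and let $\psi(f)$ say that $f$ is an order isomorphism onto such an interval. To quantify
over isomorphisms of ordered or nontrivially valued fields, note that by \eqref{ratio} an
isomorphism is uniformly definable from its restriction to any basic set. So ``some isomorphism
satisfies $\chi$'' is expressed by letting $\psi(f)$ say that \eqref{ratio} defines from $f$ an
isomorphism satisfying $\chi$.
\end{proof}

\begin{discussion}
Two limits of the method should be stated. First, the maps in Theorem \ref{main} are locally
definable in the universe, and not necessarily in the vocabulary of a given structure. This is
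what compactness requires, but it does not make a continuous function on $\bbR^M$ locally
semialgebraic. Second, our paths have length $\omega$, and the construction gives no saturation.
\end{discussion}

\begin{question}
Can the universe in Theorem \ref{main} be taken $\aleph_1$-saturated, or $\theta$-saturated for
a prescribed $\theta$?
\end{question}

\begin{question}
For which theories $T$ is there a model in which every continuous map between definable regular
spaces is locally definable in the vocabulary of $T$ itself?
\end{question}

\end{document}
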